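# The type of the first bifurcation from a fixed point: A stable rank criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first loss of stability of a fixed point is studied for maps with a random Jacobian. Albers and Sprott argued that for large Gaussian Jacobians it is of Neimark–Sacker type, and expected the same for centered entries with six moments. We prove this with $p$ moments for any $p>2$, as a special case of a dimension-free theorem. Let $W$ have independent, centered, unit-variance entries with bounded $p$-th moments, and let $T$ be any real matrix. The probability that $TW$ has a real eigenvalue of maximal modulus tends to zero as the stable rank of $T$ grows, uniformly in the dimensions, in $T$, and in the laws of the entries. For Gaussian $W$, divergence of the stable rank is also necessary.

## I. Introduction

Which features of a random spectrum matter depends on the question asked of it. For the limiting density of eigenvalues, any single eigenvalue is irrelevant. For the first bifurcation of a map from a fixed point, only the eigenvalues of largest modulus count. A positive one signals a fold, a negative one a flip, and a non-real pair a Neimark–Sacker bifurcation.

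Doyon et al. [2] used the circular law to argue that the last case is typical of large random networks. Albers and Sprott [1] stated this for Jacobians with independent standard Gaussian entries, appealing to the scarcity of real eigenvalues. They also observed that scarcity alone cannot decide the matter, because a nonzero mean pushes one real eigenvalue out of the disc. On numerical evidence, they proposed that zero mean and a finite sixth moment should suffice. A rigorous proof of the Gaussian statement follows from later work of Rider and Sinclair [3].

This leaves three questions. How heavy may the tails of the entries be? What happens when the Jacobian also contains gains, correlations or low-dimensional bottlenecks, as in the network models of [4]? And in that setting, which quantity has to be large?

We show that any moment above the second is enough, that the deterministic factors may be arbitrary, and that the relevant quantity is their stable rank. The entries need not be identically distributed, symmetric or continuous, and the spectrum need not have a limit.

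We begin with the construction and the relevant random matrix theory. The results are stated in Section IV, and the main theorem is proved in Section V. We then return to the proposal of [1].

## II. Construction

### A. The maps

Consider
$$F_\epsilon(x)=\epsilon Ax+\epsilon G(x),\qquad A=T_LWT_R, \tag{1}$$
where $G$ is $C^1$ with $G(0)=0$ and $DG(0)=0$. The real matrices $T_L,T_R$ are deterministic. The nonzero eigenvalues of $A$ are those of $TW$, where $T=T_RT_L$.

Fix $p>2$ and $\mu<\infty$. Without loss of generality $p\le3$.

**Definition 1.** A real $m\times n$ random matrix $W$ is *admissible* if its entries are independent, with mean zero, variance one and $\mathbb E|W_{il}|^p\le\mu$.

Write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_4$ for the operator, Frobenius and Schatten-4 norms. The *stable rank* of $T\neq0$ is
$$\operatorname{sr}(T)=\|T\|_2^2/\|T\|^2 .$$
For the $n\times n$ identity it equals $n$.

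### B. Revealing the rows

For a complex $n\times m$ matrix $T$ with columns $t_i$, put
$$S=TT^*,\quad H=\operatorname{tr}S,\quad Q=\operatorname{tr}S^2=\|T\|_4^4,\quad D=\sum_i|t_i|^p,\quad a=\frac1H-1 .$$
Note that $\|T\|^2\le\sqrt Q\le H$. We will see that $a$ measures the distance to the spectral edge, $\sqrt Q$ the width of the edge, and $D$ the size of non-Gaussian effects.

Let $w_i^{\mathsf T}$ be the rows of $W$, so that $TW=\sum_it_iw_i^{\mathsf T}$. Reveal each row at an independent exponential time of mean one. At time $s$ set
$$B_s=I-\sum_{i\text{ revealed}}t_iw_i^{\mathsf T},\qquad \Phi_s=\det B_s,\qquad T_s=B_s^{-1}(t_j)_{j\text{ unrevealed}} .$$
If $W_s$ consists of the unrevealed rows and $\Phi_s\ne0$, then
$$\det(I-TW)=\Phi_s\det(I-T_sW_s). \tag{2}$$
Given the past, $W_s$ is admissible, so the last factor has the same form as the original determinant.

Suppose a row $w$ is revealed whose current column is $t$, and put $g=w^{\mathsf T}t$. That column is deleted, and
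$$\Phi\mapsto(1-g)\Phi,\qquad t_j\mapsto t_j+\frac{w^{\mathsf T}t_j}{1-g}\,t . \tag{3}$$
We write $H_s,Q_s,D_s$ for the functionals of $T_s$. Throughout, $u=e^{-s}$ and $u_*=e^{-s_*}$.

## III. Random matrix theory

### A. The circular law and the edge

For i.i.d. centered entries of unit variance, the circular law holds [5] and the spectral radius is $(1+o(1))\sqrt n$ in probability [6]. Neither result separates the largest real eigenvalue from the spectral radius. In the Gaussian case there are about $\sqrt{2n/\pi}$ real eigenvalues [7]. The largest is $\sqrt n+O(1)$ in probability, while the spectral radius is $\sqrt n+(\frac12+o(1))\sqrt{\log n}$ [3].

The closest non-Gaussian results concern $T=I$ and entries with all moments finite. They are local edge universality [8], asymptotics and tail bounds for extreme eigenvalues [9–11], and the Gumbel law for complex entries [12]. These methods can be expected to settle our question in that setting. For products $TW$, a local circular law away from the edge is proved in [13]. We know of no earlier result on the type of the leading eigenvalue for arbitrary $T$, or under $p$ moments with $p$ close to 2.

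We use none of these theorems, but we borrow three ideas. The orthogonal expansion of $\det(I-zW)$ is used in [6]. Following a resolvent along a flow is familiar from local laws, for example in [12]. Bounding the second moment of a mixture of likelihood ratios is a standard device in hypothesis testing [14].

### B. Moments of determinants

Symmetrization and the Kahane–Khintchine inequality give, for a row $w$ of an admissible matrix and any deterministic $B$,
$$\mathbb E|Bw|^p\le C\|B\|_2^p . \tag{4}$$

**Lemma 1.** (a) *Let the rows of $W$ be independent and centered, with covariances at most $\lambda I$. If $Z$ is deterministic with rank at most two, then*
$$\mathbb E|\det(I-Z-TW)-\det(I-Z)|^2\le(1+\|Z\|)^4\sum_{k\ge1}(\lambda H)^k .$$

(b) *Let $W$ be admissible, $s\le\infty$, and $h=(1-e^{-s})H\le\frac12$. With $\Phi_sT_s$ defined through the adjugate of $B_s$,*
$$\mathbb E\sup_{s'\le s}|\Phi_{s'}-1|^2\le Ch,\qquad \mathbb E\sup_{s'\le s}\|\Phi_{s'}T_{s'}\|_2^2\le CH,\qquad \mathbb E\|\Phi_sT_s\|_2^2\le Ce^{-s}H .$$

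*Proof:* (a) By continuity we may assume $B=I-Z$ is invertible. Then
$$\det(B-TW)=\det B\sum_{E\subset\{1,\dots,m\}}(-1)^{|E|}\det(w_i^{\mathsf T}B^{-1}t_j)_{i,j\in E}.$$
Each term is linear in every $w_i$ with $i\in E$, so the terms are orthogonal. For $|E|=k$, the second moment of a term is at most
$$\lambda^kk!\,|\det B|^2\,\Big|\bigwedge_{j\in E}B^{-1}t_j\Big|^2 .$$
Now $|\det B|\,\|\wedge^kB^{-1}\|$ is a product of singular values of $B$, at most two of which exceed one. It is therefore at most $(1+\|Z\|)^2$. Finally, $\sum_{|E|=k}k!\prod_{j\in E}|t_j|^2\le H^k$.

(b) A given set of $k$ rows is revealed by time $s$ with probability $(1-e^{-s})^k$. Hence $\mathbb E|\Phi_s-1|^2\le\sum_{k\ge1}h^k$. Expand $e^{\mathsf T}\operatorname{adj}(B_s)b=\det B_s-\det(B_s-be^{\mathsf T})$ in the same way, and sum over the basis vectors $e$. This gives
$$\mathbb E|\operatorname{adj}(B_s)b|^2\le|b|^2\sum_{k\ge0}(k+1)h^k .$$
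The same bound holds given that row $j$ is unrevealed, an event of probability $e^{-s}$. Given the revealing times, $\Phi_s$ and $\operatorname{adj}(B_s)$ are martingales, so Doob's inequality finishes the proof. ∎

## IV. A theorem regarding the first bifurcation from a fixed point

**Theorem 1 (Stable rank criterion).** *For every $p>2$, $\mu<\infty$ and $\eta>0$ there is $R_0$ with the following property. If $W$ is an admissible $m\times n$ matrix and $T$ is a real $n\times m$ matrix with $\operatorname{sr}(T)\ge R_0$, then*
$$\mathbb P(TW\text{ has a real eigenvalue of maximal modulus})\le\eta .$$

The proof occupies Section V. The hypothesis on $T$ cannot be weakened.

**Theorem 2 (Converse).** *Let $W$ have independent standard Gaussian entries, and let $T\ne0$ be real. With probability at least $e^{-C\operatorname{sr}(T)}$, where $C$ is absolute, $TW$ has a unique eigenvalue of maximal modulus and it is positive. The same holds with "negative".*

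*Proof:* Normalize $\|T\|_2=1$. Take real unit vectors with $Tv=\|T\|e$, and put $M=b\,ve^{\mathsf T}/\|T\|$, where $b$ is a large absolute constant. Then $\det(I-\zeta TM)=1-b\zeta$.

Let $f(\zeta)=\det(I-\zeta T(W+M))$. Lemma 1(a) gives $\mathbb E|f(\zeta)-1+b\zeta|^2\le C/b^2$ for $|\zeta|\le4/b$. By the mean value inequality, with probability at least $\frac12$ we have $|f(\zeta)-1+b\zeta|<1$ on $|\zeta|=2/b$. Rouché's theorem then gives exactly one zero inside this circle. It is positive, because $f(0)=1$ and $f(2/b)<0$.

So $W+M$ has the required property with probability at least $\frac12$. Its likelihood ratio with respect to $W$ has second moment $e^{\|M\|_2^2}=e^{b^2\operatorname{sr}(T)}$. By Cauchy–Schwarz, $W$ has the property with probability at least $\frac14e^{-b^2\operatorname{sr}(T)}$. For the negative case, replace $T$ by $-T$. ∎

**Corollary 1 (First bifurcation probability).** *Consider a sequence of systems (1) with $W$ admissible and $\operatorname{sr}(T_RT_L)\to\infty$. With probability tending to one, the origin loses linear stability at a finite $\epsilon$, and all critical multipliers are non-real. If the entries have densities, these multipliers form one simple pair $e^{\pm i\vartheta}$ with $\vartheta/\pi$ irrational. For Gaussian $W$, the condition $\operatorname{sr}(T_RT_L)\to\infty$ is also necessary.*

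*Proof:* The multipliers are the eigenvalues of $\epsilon A$, so the first and last claims are Theorems 1 and 2. For the second, factor $T=T'T''$ through $\mathbb R^k$, with $k=\operatorname{rank}T$. The nonzero eigenvalues of $A$ are those of the $k\times k$ matrix $T''WT'$. This matrix has a density, being a surjective linear image of $W$. Its spectrum is almost surely simple, and at such matrices the map to the characteristic polynomial is a submersion. Hence ties in modulus between non-conjugate eigenvalues have probability zero, as do non-real eigenvalues with argument in $\pi\mathbb Q$. ∎

## V. Proof of Theorem 1

It suffices to treat a sequence of pairs $(T,W)$ with $\operatorname{sr}(T)\to\infty$. Normalize $H(T)=1$, and fix for the whole proof
$$N=1/Q(T)\ge\operatorname{sr}(T),\qquad \alpha=10^{-4}(p-2),\qquad L=N^\alpha,\qquad \nu=L^{-200}.$$
Limits are taken as $N\to\infty$, and "w.h.p." means with probability $1-o(1)$. In Sections A–E, $T$ denotes a general matrix or family of matrices. All estimates are uniform in the matrices and laws satisfying the stated hypotheses, so they may be applied conditionally on the past.

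The plan is to use (2) repeatedly to magnify the spectral edge near the positive axis until its width $\delta$ becomes visible. A real eigenvalue many widths beyond the edge is then unlikely. At the same distance there are many nearly independent places for a non-real eigenvalue, and we show that one of them is occupied.

### A. One jump

Run two matrices $T,\tilde T$, possibly equal, with the same rows and revealing times. In terms of their current values define
$$K=\operatorname{tr}T\tilde T^*,\qquad P=\operatorname{tr}S\tilde S=\|T^*\tilde T\|_2^2,\qquad q=\max(Q,\tilde Q).$$
For $\tilde T=T$ these are $K=H$ and $P=Q$. The size of the jump (3) is
$$\xi=(|t|+|\tilde t|)\Big(1+|w^{\mathsf T}T|+|w^{\mathsf T}\tilde T|+\frac{|g|}{|t|}+\frac{|\tilde g|}{|\tilde t|}\Big),$$
with $0/0=0$. Call the jump *tame* if $\xi\le\nu$, and *wild* otherwise. For a functional $f$ with increment $\Delta f$, put
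$$\mathcal Lf=\sum_i\mathbb E[\Delta f;\text{tame}],\qquad \Gamma f=\sum_i\mathbb E[|\Delta f|^2;\text{tame}],$$
where $i$ runs over the unrevealed rows. These are the drift and the rate of quadratic variation of the process frozen just before its first wild jump.

**Lemma 2.** *Suppose $H,\tilde H\le10$ and $D,\tilde D\le\nu^5$. Wild jumps occur at rate $O(\nu^2)$, and tame jumps change $K$ and $P$ by $O(\nu)$. Up to additive errors $O(\nu^2)$,*
$$\mathcal LK=K^2-K+O(q),\qquad \Gamma K\le Cq^{3/2}, \tag{5}$$
$$\mathcal LP=\big(H+\tilde H+2\operatorname{Re}K-2+O(\sqrt q)\big)P,\qquad \Gamma P\le C\sqrt q\,P^2 . \tag{6}$$
*With no additive error,*
$$\mathcal LD\le\big(\tfrac p2H-1+C\sqrt Q+C\nu\big)D,\qquad \mathcal L|\Phi|^{-10}\le C(H+\nu)|\Phi|^{-10}. \tag{7}$$

*Proof:* By (4), $\sum_i\mathbb E\xi^p\le C\nu^5$. Since $2<p\le3$, it follows that
$$\sum_i\mathbb E[1+\xi+\xi^2;\text{wild}]+\sum_i\mathbb E[\xi^3;\text{tame}]\le C\nu^2 . \tag{8}$$
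Let $U=T\tilde T^*$. By (3), a tame jump changes $U$ by $\Delta_1+\Delta_2+O(\xi^3)$ in trace norm, where
$$\Delta_1=tw^{\mathsf T}U+Uw\tilde t^*,\qquad \Delta_2=g\,tw^{\mathsf T}U+\bar{\tilde g}\,Uw\tilde t^*+(w^{\mathsf T}Uw-1)\,t\tilde t^* .$$
These have trace norms $O(\xi)$ and $O(\xi^2)$. By (8), we may drop cubic terms and take unrestricted expectations. We have $\mathbb E\Delta_1=0$ and
$$\sum_i\mathbb E\Delta_2=(K-1)U+TT^{\mathsf T}U+U\bar{\tilde T}\tilde T^* .$$
The last two terms have trace at most $q$ in modulus, by Hölder's inequality. Also $\sum_i\mathbb E|w^{\mathsf T}Ut|^2=\|UT\|_2^2\le q^{3/2}$, and likewise for the other half of $\Delta_1$. This proves (5).

The same expansion applies to $S$ and $\tilde S$. Insert it in
$$\Delta P=\operatorname{tr}(\Delta S\,\tilde S)+\operatorname{tr}(S\,\Delta\tilde S)+\operatorname{tr}(\Delta S\,\Delta\tilde S).$$
The first two terms contribute $(H+\tilde H-2)P$, with errors of the form
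$$|\operatorname{tr}(\tilde T^*T)(T^{\mathsf T}T)(T^*\tilde T)|\le\sqrt q\,P .$$
The third contributes
$$2\operatorname{Re}\sum_i\mathbb E\big[(\tilde t^*t)(w^{\mathsf T}S\tilde Sw)+(w^{\mathsf T}S\tilde t)(w^{\mathsf T}\tilde St)\big]=2P\operatorname{Re}K+O(\|S\tilde T\|_2\|\tilde ST\|_2),$$
and this error is again $O(\sqrt qP)$. The part of $\Delta P$ linear in $w$ has total variance at most $C(\|S\tilde ST\|_2^2+\|\tilde SS\tilde T\|_2^2)\le C\sqrt qP^2$. This proves (6).

For $D$ we use
$$|x+y|^p\le|x|^p+p|x|^{p-2}\operatorname{Re}x^*y+\tfrac p2|x|^{p-2}|y|^2+C|x|^{p-4}|x^*y|^2+C|y|^p .$$
This is Taylor's formula when $|y|\le|x|/2$, and is immediate otherwise. Take $x=t_j$ and $y=t\,w^{\mathsf T}x/(1-g)$, average over tame jumps, and sum over $i\neq j$.

In the linear term replace $(1-g)^{-1}$ by $1+g$ and remove the restriction to tame jumps. By Hölder's inequality, as in (8), this costs $O(\nu^2)|x|^p$. What remains is at most $p|x|^{p-2}\sum_i|x^*t_i||t_i^{\mathsf T}x|\le C\sqrt Q|x|^p$. The other three terms give at most $(\frac p2H+C\sqrt Q+C\nu)|x|^p$. Deletion of columns contributes $-(1-O(\nu^2))D$. This is the first part of (7). The second follows from $|1-g|^{-10}=1+10\operatorname{Re}g+O(|g|^2)$ and (8). ∎

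### B. One point

**Proposition 1.** *Let $L^{-10}\le u_*\le1$ and $\delta\ge L^{-2}$. Suppose that initially*
$$-u_*/2\le a\le L,\qquad \sqrt Q/H^2\le\delta,\qquad D\le\nu^6 .$$
*Put $\rho=\delta/(a+u_*)$. On an event $\mathcal G$ of probability at least $1-C\rho$, there is no wild jump up to time $s_*$, and for all $s\le s_*$,*
$$\Big|\frac u{H_s}-(a+u)\Big|\le\delta,\qquad \Big|\frac{u^2Q_s}{H_s^4}-\frac Q{H^4}\Big|\le\frac{\delta^2}{10},\qquad D_s\le\nu^5 . \tag{9}$$
*On $\mathcal G$ we have $H_s\le3$ and $\int_0^{s_*}\sqrt{Q_s}\,ds\le C$. Moreover, $\mathbb E[D_{s_*};\mathcal G]\le Cu_*^{1-p/2}D$.*

*Proof:* We may assume $\rho\le\frac13$. Stop when (9) fails or just before a wild jump. Until then $L^{-12}\le H_s\le3$, and $V=u^2Q_s/H_s^4\le2\delta^2$. Therefore
$$\int\sqrt{Q_s}\,ds\le C\delta\int_{u_*}^1\frac{du}{(a+u)^2}\le C\rho .$$

Apply Taylor's formula, with (5) and (6), to $b=u/H_s-u$ and to $V$. The main drifts cancel:
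$$-\frac u{H_s}+u-\frac u{H_s^2}(H_s^2-H_s)=0,\qquad -2+(4H_s-2)-4(H_s-1)=0 .$$
Using $\sqrt{Q_s}\le H_s$, the remaining drift of $b$ is $O(uQ_s/H_s^2)=O(\sqrt V\sqrt{Q_s})$, and $\Gamma b=O(V\sqrt{Q_s})$. The remaining drift of $V$ is $O(V\sqrt{Q_s})$, and $\Gamma V=O(V^2\sqrt{Q_s})$.

Including the additive errors of Lemma 2, both $b/\delta$ and $V/\delta^2$ have drift and rate of quadratic variation $O(\sqrt{Q_s}+L^{-100})$. By Doob's inequality, the first two bounds in (9) fail with probability $O(\rho)$.

Before stopping, $\int_0^sH_{s'}\,ds'\le\int_u^1(a+u'-\delta)^{-1}du'\le s+C$. So (7) gives the bound on $\mathbb E[D_{s_*};\mathcal G]$. By the maximal inequality for supermartingales, it also shows that $D_s$ exceeds $\nu^5$ with probability $O(\nu L^5)$. A wild jump has probability $O(\nu^2\log L)$. Both are $O(\rho)$. ∎

### C. Discs

Now let $T(z)$ be analytic in $z$, and use the same rows and revealing times for every $z$. Write $B(z_0,R)$ for a closed disc.

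**Proposition 2.** *Let $L^{-2}\le\delta\le u_*\le1$ and $a(z_0)\ge-u_*/10$. Suppose that on $B(z_0,R)$, with $d=|z-z_0|/R$,*
$$|a(z)-a(z_0)|\le\frac d{10},\quad a\le L,\quad \frac{\sqrt Q}{H^2}\le4\delta+L^{-1/3}(u_*+d),\quad D\le\nu^6 . \tag{10}$$
*Each of the following fails with probability at most $C(\delta/u_*)^{1/10}+CL^{-1/30}\log L$.*

(a) *For all $s\le s_*$, we have $\Phi_s\ne0$ and $H_s\le10$ on $B(z_0,Re^{-s}/2)$.*

(b) *If $a(z_0)\ge10u_*$ and $s_1\ge s_*$ is given, then on $B(z_0,Ru_*/2)$ we have $\Phi_s\ne0$ for all $s\le\infty$, and $H_{s_1}\le Ce^{-s_1}/\delta$.*

*Proof:* Cut $[0,s_*]$ at the multiples of $1/20$. Let $u_k$ be the value of $u$ at the end of the $k$-th interval, and set
$$\mathcal B_k=B(z_0,Re^{-k/20}),\qquad \varrho_k=\delta/u_k+L^{-1/3},\qquad \Lambda=\varrho_k^{-1/20}.$$
We may assume $\Lambda\ge10$, since otherwise the asserted probability bound is trivial.

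Suppose that $\Phi\neq0$ and $H\le10$ on $\mathcal B_{k-1}$ at the start of interval $k$. This holds for $k=1$. Let $\varphi_s$ be $\Phi_s$ divided by its value at that time. Integrate Lemma 1(b) over $\mathcal B_{k-1}$ and use Cauchy's estimates. Outside probability $C\Lambda^{-2}$, both $\varphi_s$ and $\varphi_sT_s$ have Lipschitz constant at most $\Lambda/(Re^{-k/20})$ on $\mathcal B_k$, throughout the interval.

Take a net of $C\Lambda^6$ points in $\mathcal B_k$ with mesh $\Lambda^{-3}Re^{-k/20}$. At each net point $y$, apply Proposition 1 from time zero with horizon $u_k$. By (10), it fails with probability $O(\varrho_k)$. By (7), the probability that it holds while $|\varphi_s(y)|$ drops below $1/\Lambda$ is $O(\Lambda^{-10})$.

Thus, outside total probability $C\Lambda^{-2}=C\varrho_k^{1/10}$, every $z\in\mathcal B_k$ and its nearest net point $y$ satisfy
$$|\varphi_s(z)|\ge(1-\Lambda^{-1})|\varphi_s(y)|\ge\frac1{2\Lambda},\qquad \sqrt{H_s(z)}\le\frac{\sqrt{H_s(y)}+\Lambda^{-1}}{1-\Lambda^{-1}} . \tag{11}$$
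Since $H_s(y)\le3$, the induction continues. Summing $\varrho_k^{1/10}$ proves (a).

In case (b), (9) and (11) give $H_{s_*}\le\frac12$ on the last disc. Lemma 1(b) therefore allows one more interval, $[s_*,\infty]$, with $\varrho=\delta/u_*+L^{-1/3}$. At the net points use Proposition 1 with horizon $L^{-10}$. It gives $\int H_s\,ds\le C$ from $s_*$ to that horizon, so (7) applies as before. At the horizon $H\le L^{-5}$. By Lemma 1(b), $|\Phi|$ afterwards loses at most a factor 2, outside probability $O(L^{-5})$. Hence the first part of (11) holds up to $s=\infty$.

The last bound in Lemma 1(b) gives $\sup\|\varphi_{s_1}T_{s_1}\|_2^2\le\Lambda^2e^{-s_1}/u_*$ on the smaller disc, outside probability $C\Lambda^{-2}$. Since $\Lambda^4\le u_*/\delta$, the bound on $H_{s_1}$ follows. ∎

### D. Magnifying the edge

**Definition 2.** An analytic family $T(z)$ on $|z|\le r$, real for real $z$, is *$r$-critical* if
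$$H\le10,\qquad \sqrt Q\le L^{-0.9},\qquad D\le\nu^6$$
on this disc, and $a(0)=0$, $a'(0)=1$ along the real axis. Its *width* is $\delta=\max(\sqrt{Q(0)},L^{-2})$.

Constants may now depend on $r$, which will take boundedly many values. Cauchy's estimates and the symmetry $a(\bar z)=a(z)$ give $r_1=r_1(r)\le1/20$ such that, for $|z|\le2r_1$,
$$a(z)=\operatorname{Re}z+O(|z|^2),\qquad \sqrt{Q(z)}\le\min(L^{-0.9},\,2\delta+C|z|^2). \tag{12}$$
We take $r_1$ small enough that also $|H-1|\le0.1$, $|\nabla a|\le2$, and $a(x)\ge x/2$ for real $x\ge0$ in this disc.

Since $\min(L^{-0.9},Cy^2)\le CL^{-0.45}y$ for $y\ge0$, Proposition 2 applies with $R=r_1$ in two cases:

- $z_0=0$ and $\delta\le u_*\le1$;
- $z_0=x+i\,O(\delta^{2/3})$ with $30\delta\le x$, $|z_0|\le r_1$ and $u_*=x/30$.

In the second case part (b) applies, on a disc of radius $r_1x/60$. Covering an interval by such discs, with centers in geometric progression, gives for $x_0\ge30\delta$
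$$\mathbb P\big(\det(I-T(x)W)=0\text{ for some }x\in[x_0,r_1]\big)\le C(\delta/x_0)^{1/10}+o(1). \tag{13}$$

The next lemma ensures that the width becomes visible while $D$ is still small. Here $Q$ may be far below the additive errors of Lemma 2, so a separate argument is needed. Put $\mathcal I=[-L^{-3/2},L^{-3/2}]$.

**Lemma 3.** *Let $T(z)$ be $r$-critical with $\delta=L^{-2}$ and $\min_{\mathcal I}Q\ge1/(2N)$. Then w.h.p. $\min_{\mathcal I}Q_{\log L}\ge L^{3/2}\min_{\mathcal I}Q$.*

*Proof:* Use Propositions 1 and 2(a) at $z_0=0$ with $u_*=1/L$. Stop if their conclusions fail, which has probability $o(1)$. Until then, Cauchy's estimates give $H=1+O(L^{-1/2})$ and $\sigma:=\|T\|=O(L^{-1/2})$ on $\mathcal I$, where all matrices are real.

*A one-sided bound.* Let $S^\circ=S-tt^{\mathsf T}$, and let $\Pi$ project onto $t^\perp$. Define
$$F_1=w^{\mathsf T}S^\circ St,\qquad F_2=(w^{\mathsf T}S^\circ w-\operatorname{tr}S^\circ)\,t^{\mathsf T}St,\qquad F_3=|t|^2|\Pi Sw|^2 .$$
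We have $\Delta Q=2\operatorname{tr}(S\Delta S)+\|\Delta S\|_2^2$. In the last term keep only the two blocks between $t$ and $t^\perp$. Then (3) gives
$$\Delta Q\ge\frac{4F_1}{1-g}+\frac{2(F_2+F_3)}{(1-g)^2}+2\Big(\frac{\operatorname{tr}S^\circ}{(1-g)^2}-1\Big)t^{\mathsf T}St . \tag{14}$$
Here $\mathbb EF_1=0$, $\sum_it^{\mathsf T}St=Q$, and $\sum_i\mathbb EF_3=HQ-\operatorname{tr}S^3=(1+o(1))Q$. Moreover, for some $c>0$,
$$\sum_i\mathbb E\big[(F_1/Q)^2+|F_2/Q|+(F_3/Q)^{p/2}+|g|^p\big]\le CL^{-c}. \tag{15}$$
Indeed, the first sum is at most $\sigma^4\operatorname{tr}S^3/Q^2\le\sigma^2$. The last two are at most $C\sum_i|t_i|^p\le C\sigma^{p-2}$, by (4). For the second, use
$$\mathbb E|w^{\mathsf T}S^\circ w-\operatorname{tr}S^\circ|\le C\|S^\circ\|_2+C\Big(\sum_l(S^\circ_{ll})^{p/2}\Big)^{2/p}\le C\sigma+C\sigma^{2(p-2)/p}.$$
Here the off-diagonal part is bounded through its variance. The diagonal part is bounded by the inequality $\mathbb E|\sum X_l|^{p/2}\le2\sum\mathbb E|X_l|^{p/2}$ for independent centered variables [15].

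*Uniformity in $x$.* Put $\eta=1/\log L$. Call a jump *regular* if, at every point of $\mathcal I$,
$$|F_1|,|F_2|\le\eta\,(Q+N^{-2})\quad\text{and}\quad|g|\le\eta .$$
Written with transposes, $F_1,F_2,g$ extend analytically to $|z|\le r_1/(2L)$. On that disc $\sum_i\mathbb E(|F_1|^2+|F_2|+|g|^p)\le C$. Let $k=\lceil6/\alpha\rceil$. On $\mathcal I$, each of the three functions differs from its Taylor polynomial of degree $k-1$ by at most $CN^{-3}$ times its mean modulus on the boundary circle.

For a continuous $\omega>0$ on $\mathcal I$, there are points $x_1,\dots,x_k\in\mathcal I$ such that every polynomial $f$ of degree less than $k$ satisfies
$$\sup_{\mathcal I}|f|/\omega\le\sum_l|f(x_l)|/\omega(x_l).$$
To see this, maximize $|\det(x_l^{j-1}/\omega(x_l))|$ and use Cramer's rule. Take $\omega=Q+N^{-2}$ for $F_1,F_2$ and $\omega=1$ for $g$. The points do not depend on $i$ or $w$. So (15) and Markov's inequality show that irregular jumps occur at rate $O(L^{-c}\eta^{-3})$. W.h.p. there is none before time $\log L$, and we stop just before the first.

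*Growth.* Fix $x\in\mathcal I$, and stop also if $Q_s(x)<N^{-2}$. Let $X$ be the right side of (14) divided by $Q$, with $F_3/Q$ replaced by $\min(F_3/Q,\eta)$. On regular jumps $X=O(\eta)$. By (15) and the identities preceding it,
$$\sum_i\mathbb E[X;\text{regular}]=2+o(1),\qquad \sum_i\mathbb E[X^2;\text{regular}]=o(1).$$
For the $F_1$ term, use $\mathbb EF_1=0$ and apply Cauchy–Schwarz against $g$ and against the indicator of an irregular jump.

With $\gamma=12/\alpha$, it follows that the stopped process $e^{1.9\gamma s}Q_s(x)^{-\gamma}$ is a supermartingale for large $N$. Outside probability $L^{-\gamma/4}=N^{-3}$, we therefore have $Q_s(x)\ge L^{-1/4}e^{1.9s}Q_0(x)$ up to and including the stopping time. In particular, the level $N^{-2}$ is not reached. Take a union bound over an $N^{-2}$-net of $\mathcal I$. Since $Q_{\log L}$ is $CL$-Lipschitz on $\mathcal I$, the lemma follows. ∎

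**Proposition 3.** *Let $T(z)$ be as in Lemma 3, and suppose $\sup D\le D^*$ with $1/N\le D^*\le\nu^6$. W.h.p. there are real numbers $x_1=O(1/L)$ and $b=1+o(1)$, determined at time $\log L$, such that*
$$T^{\rm new}(z)=T_{\log L}\big((x_1+z/b)/L\big)$$
*satisfies the conditions for an $(r_1/8)$-critical family, except possibly the one on $D$. The factor $\Phi_{\log L}$ has no zero on the corresponding disc, and*
$$\sup D^{\rm new}\le L^{0.55(p-2)}D^*,\qquad \min_{\mathcal I}Q^{\rm new}\ge L^{3/2}\min_{\mathcal I}Q .$$

*Proof:* Let $\hat T(z)=T_{\log L}(z/L)$. By Proposition 2(a), w.h.p. $\Phi_{\log L}(z/L)\ne0$ and $\hat H\le10$ on $|z|\le r_1/2$. For each fixed $z$ in this disc, (12) allows us to apply Proposition 1 with $CL^{-2}$ in place of $\delta$. W.h.p. it gives
$$\hat a(z)=\operatorname{Re}z+O(1/L),\qquad \hat Q(z)^{1/2}\le C/L,\qquad \hat D(z)\le L^{p/2-1}(\log L)D^* . \tag{16}$$

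By Fubini's theorem, w.h.p. the last two bounds hold on all but a fraction $o(1)$ of the boundary circle. Both $\hat Q^{1/4}$ and $\hat D^{1/p}$ are norms of an analytic function, so their logarithms are subharmonic. Both are at most $\sqrt{10}$. The Poisson inequality, together with $N^{o(1)}=L^{o(1)}$, gives
$$\hat Q^{1/2}\le L^{-1+o(1)},\qquad \hat D\le L^{p/2-1+o(1)}D^*\qquad\text{on }|z|\le r_1/4 .$$

Now use the first part of (16) at $z=0$ and $z=L^{-1/2}$. Since $\hat a$ has bounded second derivatives near zero, $\hat a'(0)=1+O(L^{-1/2})$. Hence $\hat a$ has a real zero $x_1=O(1/L)$, with slope $b=1+o(1)$. The new interval $\mathcal I$ corresponds to old coordinates of size $O(L^{-2})$, so Lemma 3 gives the last claim. ∎

### E. Planting a non-real eigenvalue

**Proposition 4.** *Let $T(z)$ be $r$-critical with $\delta=\sqrt{Q(0)}\ge L^{-2}$. Fix a small $\rho>0$. With probability at least $1-C\rho^{1/10}-o(1)$, the function $\det(I-T(z)W)$ has a zero with $\operatorname{Re}z>\delta/(2\rho)$.*

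*Proof:* We will choose a small $\kappa=\kappa(\rho)$, and then a large integer $J=J(\rho,\kappa)$. Set
$$x_*=\delta/\rho,\qquad \theta=\delta^{2/3},\qquad z_j=x_*+ij\theta\quad(1\le j\le J),\qquad e^{-s_1}=\kappa x_* .$$
Since $\theta^2=o(\delta)$, we have $a(z_j)=(1+o(1))x_*$ and $\|T(z_j)\|_4=(1+o(1))\sqrt\delta$.

*Step 1: good points.* Let $X=10^4\rho^{-2}$. Cover the segment from $z_j$ to $z_j+Xx_*$ by discs as in (13). The union of their interiors is $\Omega_j=z_j+x_*\Omega$. Here $\Omega$ is a bounded connected open set, depending only on $\rho$ and $r$, which contains $[0,X]$ and lies in $\operatorname{Re}\zeta>-\frac12$.

Call $j$ *good* if the conclusions of Proposition 1 hold at $z_j$ up to time $s_1$, with $2\delta$ in place of $\delta$, and
$$\Phi_{s_1}\ne0\ \text{ and }\ H_{s_1}\le C\kappa/\rho\ \text{ on }\Omega_j,\qquad H_{s_1}(z_j+Xx_*)\le2\kappa/X . \tag{17}$$
By Propositions 1 and 2(b), each $j$ is good with probability at least $1-C\rho^{1/10}-o(1)$, with $C$ independent of $\kappa$ and $J$. By Markov's inequality, at least $J/2$ indices are good, with a probability of the same form. For good $j$, (9) gives
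$$\sigma_j^2:=\|T_{s_1}(z_j)\|^2\ge Q_{s_1}(z_j)/H_{s_1}(z_j)\ge\rho^2\kappa/16 . \tag{18}$$

*Step 2: decorrelation.* Take distinct points $z,y$ among the $z_j$ and $\bar z_j$, and apply Lemma 2 to $T(z),T(y)$. Stop if (9) fails at either point or just before a wild jump of the pair. The latter has probability $o(1)$. Until then $H,\tilde H\le1$, $q\le C\delta^2/u^2$ and $\int\sqrt q\,ds\le C$.

The function $\operatorname{tr}T(z)T(\zeta)^{\mathsf T}$ is analytic and symmetric, and it equals $1-x+O(x^2)$ at real $z=\zeta=x$. Hence
$$1/K_0-1=(z+\bar y)/2+O(\theta^2)=i\beta\theta+o(\theta),\qquad \tfrac12\le|\beta|\le J .$$

Fix $\ell>0$, and consider $b_s=u/K_s-u$ for $u\ge e^{-\ell}\theta/4$. While $|b_s-b_0|\le\delta$, the modulus of $K_s$ is bounded below. As in Proposition 1, (5) shows that $b$ has drift $O(uq+\nu)$ and $\Gamma b=O(u^2q^{3/2}+\nu)$, with constants depending on $\ell$ and $J$. These integrate to $O(\delta^2/\theta)=o(\delta)$ and $O(\delta^3/\theta)=o(\delta^2)$. So w.h.p.
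$$K_s=(1+i\beta\theta/u)^{-1}+o(1)$$
throughout this range. In particular, $\operatorname{Re}K_s\le\frac12$ on the time interval of length $\ell$ that starts at $u=\theta/4$. Stop also if this fails.

By (6), the growth rate of $P$ is at most $1+C\sqrt q$ on that interval and $2+C\sqrt q$ elsewhere. Also $P_0\le2\delta^2$. The expectation of $P_{s_1}$ on the event of not stopping is therefore at most $C(\rho/\kappa)^2e^{-\ell}+o(1)$. Since $\ell$ is arbitrary, $P_{s_1}\to0$ in probability on the event that the indices concerned are good.

Choose unit singular vectors with $T_{s_1}(z_j)v_j=\sigma_je_j$. The corresponding left singular vector at $\bar z_j$ is $\bar e_j$. Using $S_{s_1}(z_j)\ge\sigma_j^2e_je_j^*$ and (18), we obtain w.h.p., for all good $j,k$,
$$e_j^{\mathsf T}e_k=o(1),\qquad e_j^*e_k=o(1)\quad\text{(the latter for }j\ne k). \tag{19}$$

Condition on a history up to time $s_1$ with at least $J/2$ good indices and with (19). From now on $T(z)$ and $W$ stand for $T_{s_1}(z)$ and $W_{s_1}$.

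*Step 3: a mean that creates a zero.* By (19), $\sqrt2\operatorname{Re}e_j$ and $\sqrt2\operatorname{Im}e_j$ are asymptotically orthonormal. Let $M_j$ be the real matrix that vanishes on the orthogonal complement of their span and satisfies $M_je_j=v_j/\sigma_j$. It has rank at most two, and
$$\|M_j\|_2\le\frac2{\sigma_j}\le\frac8{\rho\sqrt\kappa},\qquad \operatorname{tr}M_jM_k^{\mathsf T}=o(1)\quad(j\ne k). \tag{20}$$
Its entries are uniformly $o(1)$, because $|(v_j)_i|\le|t_i(z_j)|/\sigma_j$ and $D(z_j)\le\nu^5$.

Put $\Psi_j(z)=\det(I-T(z)M_j)$. Since $T(z_j)M_je_j=e_j$, we have $\Psi_j(z_j)=0$. By (17) and (20), $\|T(z)M_j\|$ is at most $C\rho^{-3/2}$ on $\Omega_j$, and at most $1/8$ at $z_j+Xx_*$. As a function on $\Omega$, therefore, $\Psi_j$ is bounded by a constant $C_\rho$, vanishes at $0$, and has modulus at least $\frac12$ at $X$.

The analytic functions with these three properties form a compact family, and none is identically zero. By Hurwitz's theorem there is $c_\rho>0$ such that every analytic function within $L^2(\Omega)$-distance $c_\rho$ of this family has a zero in $\Omega$. Neither $C_\rho$ nor $c_\rho$ depends on $\kappa$.

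*Step 4: changing the law.* Choose $b=b(p,\mu)$ so that every entry $\omega$ of $W$ has $\mathbb E[\omega^2;|\omega|\le b]\ge\frac12$. With $\chi=\omega\mathbf 1_{|\omega|\le b}$, the variable $(\chi-\mathbb E\chi)/\mathbb E\omega\chi$ is bounded by $4b$. Adding a suitable multiple of an independent random sign, we obtain independent variables $\psi_{il}$ with
$$|\psi_{il}|\le8b,\qquad \mathbb E\psi_{il}=0,\qquad \mathbb EW_{il}\psi_{il}=1,\qquad \mathbb E\psi_{il}^2=16b^2 .$$
For large $N$, the product $Y_j=\prod_{i,l}(1+(M_j)_{il}\psi_{il})$ is the density of a probability measure $\mathbb P_j$. Under $\mathbb P_j$ the entries of $W$ are independent, with mean matrix $M_j$ and variances at most 2. For small $\kappa$, Lemma 1(a) and (17) give
$$\mathbb E_j|\det(I-T(z)W)-\Psi_j(z)|^2\le C_\rho\kappa\qquad(z\in\Omega_j).$$
Let $\mathcal E$ be the event that this determinant has no zero in any good $\Omega_j$. By Step 3 and Markov's inequality, we can fix $\kappa$ so that $\mathbb P_j(\mathcal E)\le\rho$ for all good $j$.

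Finally, $\mathbb EY_jY_k\le\exp(16b^2\operatorname{tr}M_jM_k^{\mathsf T})$. By (20), the average $\bar Y$ over the good indices has variance at most $C_{\rho,\kappa}/J+o(1)$. For large $J$,
$$\mathbb P(\mathcal E)\le\mathbb E[\bar Y;\mathcal E]+\mathbb E|\bar Y-1|\le2\rho+o(1).$$
By (2), a zero in $\Omega_j$ is a zero of the determinant in the statement. Its real part exceeds $x_*/2$. ∎

### F. Conclusion

Return to the original normalized matrix, and put $T(z)=e^{-z/2}T$. Zeros of $\det(I-T(z)W)$ correspond to eigenvalues $e^{z/2}$ of $TW$, and every positive eigenvalue comes from a real zero.

We have $a(z)=e^{\operatorname{Re}z}-1$. Jensen's inequality gives
$$D(T)\le\Big(\sum_i|t_i|^4\Big)^{(p-2)/2}\le N^{-(p-2)/2}.$$
So this family is $1$-critical for large $N$, and $\min_{\mathcal I}Q\ge1/(2N)$.

W.h.p. it has no real zero to the right of $r_1$. Indeed, by Lemma 1(a) and the mean value inequality in the variable $e^{-z/2}$, a zero with $\operatorname{Re}z\ge X_0$ has probability at most $Ce^{-X_0}$. For fixed $X_0$, finitely many applications of Proposition 2(b), with $\delta=L^{-2}$ and small constant $R$ and $u_*$, exclude zeros in $[r_1,X_0]$.

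As long as the current family has $Q(0)<L^{-4}$, apply Proposition 3. After $j$ steps,
$$\min_{\mathcal I}Q\ge\frac{L^{3j/2}}{2N},\qquad \sup D\le C\Big(\frac{L^{1.1j}}N\Big)^{(p-2)/2}.$$
Another step is taken only if $L^j\le N^{2/3}$. Thus there are at most $1+2/(3\alpha)$ steps. Every family reached satisfies
$$\sup D\le C(L^{1.1}N^{-4/15})^{(p-2)/2}\le N^{-(p-2)/8}\le\nu^6,$$
so it is critical. All the steps succeed w.h.p.

Each change of variable is real, affine and increasing. By (2), it preserves the zeros on the new disc. At each step, (13) w.h.p. excludes zeros in $[L^{-3/2},r_1]$. The point $r_1$ of the new family has old coordinate of order $1/L$, which lies in this interval. By induction, the original determinant has no real zero to the right of the current point $r_1$.

The last family has $\delta=\sqrt{Q(0)}\ge L^{-2}$. Outside probability $C\rho^{1/10}+o(1)$, (13) excludes real zeros in $[\delta/(2\rho),r_1]$, while Proposition 4 provides a zero with real part greater than $\delta/(2\rho)$. On this event the spectral radius of $TW$ is positive and exceeds every positive eigenvalue.

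Since $\rho$ is arbitrary, this holds w.h.p. Applying the same argument to $-T$ treats the negative eigenvalues, and proves Theorem 1. ∎

## VI. Revisiting the conjecture

With $T=I$ and $p=6$, Corollary 1 is the extension to centered entries with six moments proposed in [1]. It covers the uniform entries examined there, as well as entries whose third moment is infinite, and its first assertion also covers random signs. Centering cannot be dropped, since a fixed nonzero mean creates a real outlier [1, 16].

For structured Jacobians, high dimension alone is not enough. Take Gaussian $W$ and gains $T=\operatorname{diag}(k^{-\beta})_{k\le n}$ with $\beta\ge0$. Then $\operatorname{sr}(T)=\sum_{k\le n}k^{-2\beta}$. The Neimark–Sacker probability tends to one exactly when $\beta\le\frac12$, including the endpoint, where the stable rank grows only like $\log n$. For $\beta>\frac12$, the flip and fold probabilities stay bounded away from zero in every dimension.

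## VII. Final remarks

For Jacobians $T_LWT_R$ with admissible $W$, a large stable rank makes the first instability oscillatory with high probability. For Gaussian weights this condition is also necessary.

As in [1], we classify a bifurcation by its critical multipliers. The birth and stability of an invariant circle depend further on the normal form of $G$, which we have not studied. Our proof gives no explicit rate in Theorem 1, and it uses $p>2$ to make the non-Gaussian errors polynomially small. The case of finite variance alone, the time-delay conjecture of [1], and general nonlinear parameter curves are not settled here.

## References

1. D. J. Albers and J. C. Sprott, *Probability of local bifurcation type from a fixed point: A random matrix perspective*, arXiv:nlin/0510060.
2. B. Doyon, B. Cessac, M. Quoy and M. Samuelides, *Control of the transition to chaos in neural networks with random connectivity*, Int. J. Bifurcation Chaos 3 (1993).
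3. B. Rider and C. D. Sinclair, *Extremal laws for the real Ginibre ensemble*, arXiv:1209.6085.
4. Y. Ahmadian, F. Fumarola and K. D. Miller, *Properties of networks with partially structured and partially random connectivity*, Phys. Rev. E 91 (2015).
5. T. Tao and V. Vu, *Random matrices: universality of ESDs and the circular law*, Ann. Probab. 38 (2010).
6. C. Bordenave, D. Chafaï and D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, Probab. Theory Relat. Fields 182 (2022).
7. A. Edelman, E. Kostlan and M. Shub, *How many eigenvalues of a random matrix are real?*, J. Amer. Math. Soc. 7 (1994).
8. G. Cipolloni, L. Erdős and D. Schröder, *Edge universality for non-Hermitian random matrices*, Probab. Theory Relat. Fields 179 (2021).
9. G. Cipolloni, L. Erdős, D. Schröder and Y. Xu, *On the rightmost eigenvalue of non-Hermitian random matrices*, arXiv:2206.04448.
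10. G. Cipolloni, L. Erdős and Y. Xu, *Precise asymptotics for the spectral radius of a large random matrix*, arXiv:2210.15643.
11. Y. Xu and Q. Zeng, *Large deviations for the extremal eigenvalues of Ginibre ensembles*, arXiv:2512.12711.
12. G. Cipolloni, L. Erdős and Y. Xu, *Universality of extremal eigenvalues of large random matrices*, arXiv:2312.08325.
13. H. Xi, F. Yang and J. Yin, *Local circular law for the product of a deterministic matrix with a random matrix*, arXiv:1603.04066.
14. Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer (2003).
15. B. von Bahr and C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965).
16. T. Tao, *Outliers in the spectrum of iid matrices with bounded rank perturbations*, Probab. Theory Relat. Fields 155 (2013).
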